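\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PGaL}{{\rm P\Gamma L}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\OK}{{\mathcal O}_K}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

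\title[The Schur group of a ring of $\mathbf S$-integers]
{An integral Brauer--Witt theorem and the failure of the Schur group conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a ring of $\mathbf S$-integers in an abelian number field $K$. The Schur group conjecture, which goes back to
Riehm, asserts that $S(R)=S(K)\cap Br(R)$. We prove that, for every prime $p\ge5$, the $p$-primary part of $S(R)$
consists of classes of cyclotomic algebras which are unramified over $R$. This determines $S(R)$ away from $2$ and $3$
for a wide class of rings, including all the semilocal ones, and shows that the conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $K$ is a finite abelian extension of $\Q$ with ring of integers $\OK$, and $R$ is a ring between $\OK$
and $K$. Thus $R$ is the ring of $\mathbf S$-integers for some set $\mathbf S$ of primes, finite or not. We identify
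$Br(R)$ with the group of classes in $Br(K)$ that split at every maximal ideal of $R$. The {\it Schur group} $S(R)$ is
formed by the classes of the Azumaya $R$-algebras which are quotients of $RG$ for some finite group $G$ \cite{DM}. In
other words, $S(K)$ collects the Brauer classes of the $K$-valued irreducible characters of finite groups, and $S(R)$
collects the classes of those which remain irreducible modulo every prime of $R$.

The study of $S(K)$ rests on the Brauer--Witt Theorem, according to which each of its elements is represented by a
cyclotomic algebra \cite{Yam}. This is the starting point of the computation of local indices in \cite{Jan,HOR2}. Herman,
Olteanu and del R\'io \cite{HOR} used it to decide when the subgroup $CC(K)$ generated by the cyclic cyclotomic algebras
has finite index in $S(K)$.

Much less is known about $S(R)$. Obviously $S(R)\subseteq S(K)\cap Br(R)$. Riehm proved that equality holds if $K$ is a
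cyclotomic field \cite{Ri1}, and reduced the description of $S(R)$ in arbitrary number fields to the abelian case
\cite{Ri2}. The assertion that equality holds for all abelian $K$ and all $R$ is known as the {\it Schur group
conjecture}. Nelis proved it for $R=\OK$ \cite{Nel}. These results consist in constructing representations. It is harder
to bound $S(R)$ from above, because the proof of the Brauer--Witt Theorem passes to subgroups, and irreducibility modulo
a prime is lost on the way.

The purpose of this article is to give such a bound and to show that it is usually attained. Let $\pi$ be the set of
rational primes that are not invertible in $R$, and let $W(L)$ be the group of roots of unity of a field $L$. We denote by
$UC(R)$ the group of classes of {\it unramified cyclotomic algebras}. These are the crossed products $(L/K,\alpha)$ where
$L$ is an abelian number field, $L/K$ is unramified at the primes of $R$, and $\alpha$ takes values in $W(L)$. A subscript
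$p$ indicates the $p$-primary part, and $e(K/\Q,r)$ is the ramification index of $r$ in $K$.

\begin{maintheorem}\label{main}
Let $p\ge 5$ be a prime. Then $S(R)_p\subseteq UC(R)_p$. Moreover, $S(R)_p=UC(R)_p$ under either of the following
conditions.
\begin{enumerate}
\item[(a)] There is at most one $r\in\pi$ with $p\mid e(K/\Q,r)$.
\item[(b)] For every $r\in\pi\setminus\{p\}$ with $p\mid e(K/\Q,r)$, some prime which is invertible in $R$ is a primitive
root modulo $r$.
\end{enumerate}
\end{maintheorem}

Condition (a) holds if the primes ramified in $K$ are invertible in $R$. Condition (b) holds if $R$ is semilocal, by
Dirichlet's Theorem. Since $UC(R)$ can be computed by class field theory, we can compare both sides of the conjecture.

\begin{maintheorem}\label{counter}
Let $p\ge5$ and $r\equiv1\bmod p^2$ be primes, let $k$ be the subfield of degree $p$ of $\Q(\zeta_r)$, and let
$K=k(\zeta_p)$.
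\begin{enumerate}
\item If $R=\OK[1/r]$ then $S(R)_p$ is trivial, while $S(K)\cap Br(R)$ contains a class of order $p$. This class belongs
to $S(R_{\mathfrak s})$ for every maximal ideal $\mathfrak s$ of $R$.
\item If $R$ is the localization of $\OK$ at a prime over $r$ then $S(R)_p=CC(K)_p$, and this group has infinite index in
$S(K)_p\cap Br(R)$.
\end{enumerate}
In particular, the Schur group conjecture is false.
\end{maintheorem}

One may take $p=5$ and $r=101$, so that $[K:\Q]=20$. Part (1) also shows that membership in $S(R)$ is not a local
property. Part (2) identifies the group studied in \cite{HOR} with the Schur group of a discrete valuation ring. For all
discrete valuation rings, Corollary~\ref{DVR} gives the statement which replaces the conjecture.

The inclusion in Theorem~\ref{main} is false for $p=2$ (Example~\ref{icosian}), and we do not know whether it holds for
$p=3$. Its proof depends on the classification of finite simple groups. Instead of passing to subgroups, we decompose a
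representation along normal subgroups and keep track of the Galois action. This is in the spirit of Turull's
Brauer--Clifford group \cite{Tur} and of \cite{Lad}; what has to be added is control of the ramification. For
quasi-simple groups we adapt to this equivariant setting two known ways of bounding Schur indices, namely character values
\cite{Fei} and unipotent subgroups normalized by a torus element, as in the work of Gow, Ohmori and Geck (see
\cite{Gow,Ge2}).

\section{The subgroup of unramified cyclotomic algebras}\label{SecUC}

In this section we realize $UC(R)_p$ by finite groups and compute it for local rings. We begin with some notation.

From now on $p$ is an odd prime, $\Omega$ is the maximal abelian extension of $\Q$, and $\mu$ is the group of all roots
of unity of $p$-power order. Brauer groups and cohomology groups are written additively. We use two results of Benard and
Schacher \cite{BS}. The exponent of $S(K)$ divides $|W(K)|$, and the invariant of an element of $S(K)$ at one prime over
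$r$ determines its invariants at all the primes over $r$. The common local index of $y\in S(K)$ at these primes is
denoted by $m_r(y)$.

We identify $\Gal(\Omega/\Q)$ with $\prod_r\Z_r^*$, so that $\Z_r^*$ is the inertia group of $r$. Let $K^\pi$ be the fixed
field of $\prod_{r\in\pi}(\Z_r^*\cap\Gal(\Omega/K))$. It is the largest subfield of $\Omega$ which is unramified over $K$
at the primes of $R$. Hence
$$UC(R)={\rm Im}\left(H^2(\Gal(K^\pi/K),W(K^\pi))\rightarrow Br(K)\right).$$

\begin{proposition}\label{realize}
If (a) or (b) of Theorem~\ref{main} holds then $UC(R)_p\subseteq S(R)$.
\end{proposition}

\begin{proof}
We may assume that $\zeta_p\in K$. For $r\in\pi$, let $k_r$ be the subfield of $\bigcup_i\Q(\zeta_{r^i})$ whose degree is
the $p$-part of $e(K/\Q,r)$, and put $\pi_0=\{r\in\pi:k_r\ne\Q\}$. The field $K^\pi$ has degree prime to $p$ over the
subfield generated by $K$, the $k_r$ and the roots of unity of order prime to $\pi$. So every class in $UC(R)_p$ is
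represented by an algebra $(L/K,\alpha)$ with
$$L=K(\zeta_n)\prod_{r\in\pi_0}k_r$$
and $\alpha$ valued in $W(L)_p$. Here $n$ is prime to $\pi$, and we take it divisible by the $\pi'$-part of the conductor
of $K$. Put $\Delta=\Gal(L/K)$. We claim that for every $s\in\pi$,
\begin{equation}\label{faith}
\text{if $\sigma\in\Delta$ fixes $\zeta_n$ and $k_r$ for all $r\in\pi_0\setminus\{s\}$, then $\sigma=1$.}
\end{equation}
Indeed, $\sigma$ has $p$-power order, so it lifts to a pro-$p$ element $(\sigma_t)_t$ of $\prod_t\Z_t^*$. For $t\ne s$ the
component $\sigma_t$ fixes $K$, by the choice of $n$ if $t\notin\pi$, and because it fixes $k_t$ if $t\in\pi$. Hence
$\sigma_s$ fixes $K$ too, and therefore it fixes $k_s$.

Next we construct an $L$-space $V$ with a semilinear action of $\Delta$ which normalizes a finite group
$N\subseteq\GL(V)$ containing $W(L)_p$. The character $\theta$ of $N$ will have the following property: modulo any prime
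over $\pi$, the conjugates $\sigma\theta$, for $\sigma\in\Delta$, are absolutely irreducible and pairwise distinct.

In case (a), \eqref{faith} gives $L=K(\zeta_n)$, and we take $V=L$ and $N=\GEN{\zeta_n,W(L)_p}$.

In case (b), for each $r\in\pi_0\setminus\{p\}$ choose a prime $\ell\notin\pi$ which is a primitive root modulo $r$. Put
$q=\ell^{[k_r:\Q]}$, and let $d$ be the order of $q$ modulo $r$. Let $\psi_r$ be the cuspidal character of $\GL_d(q)$
attached to a character of order $r$ of $\F_{q^d}^*$. Its field of values is $k_r$. Its value at a generator of the Sylow
$r$-subgroup of $\F_{q^d}^*$ is, up to sign, the trace to $k_r$ of a primitive $r$-th root of unity, and this generates
$k_r$. Moreover $\psi_r$ is afforded by a $k_r$-space $U_r$ \cite[12.6]{Zel} and is irreducible modulo every prime other
than $\ell$ \cite{Jam}. The tensor product $V_r$ of the conjugates of $U_r$ under $\Gal(k_r/\Q)$ is a module for a direct
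power of $\GL_d(q)$, and $\Gal(k_r/\Q)$ acts semilinearly on it by permuting the factors. Let
$V=\bigotimes_r (L\otimes_{k_r}V_r)$, and let $N$ be generated by these direct powers and by the scalars $\zeta_n$ and
$W(L)_p$. Suppose that $\sigma\theta$ and $\theta$ have the same reduction at $s\in\pi$. Then $\sigma$ fixes $\zeta_n$ and
every $k_r$ with $r\ne s,p$. If $s\ne p$ it also fixes $W(L)_p$, and hence $k_p$ when $p\in\pi_0$. So $\sigma=1$ by
\eqref{faith}.

Finally, form the crossed product $A=\bigoplus_{\sigma\in\Delta}\End_L(V)u_\sigma$ with factor set $\alpha$. By Galois
descent, $A\cong\End_K(V^\Delta)\otimes_K(L/K,\alpha)$. The group generated by $N$ and the $u_\sigma$ is finite and its
character is induced from $\theta$. By Clifford theory this character is irreducible modulo every prime of $R$. So the
group spans an Azumaya $R$-order of $A$.
\end{proof}

\begin{proposition}\label{oneprime}
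Suppose that $\pi=\{r\}$ with $r\ne p$, and let $K_0$ be the largest subfield of $K$ in which $r$ is unramified. Then
$$UC(R)_p=\{K\otimes_{K_0}y : y\in S(K_0)_p,\ m_r(y)=1\}.$$
\end{proposition}

\begin{proof}
Let $\Omega'$ be generated by the roots of unity of order prime to $r$. Then $K^\pi=K\Omega'$,
$K\cap\Omega'=K_0$ and $\mu\subseteq\Omega'$. Hence $UC(R)_p=K\otimes_{K_0}UC(R\cap K_0)_p$, and we may assume that
$K=K_0$. We have to show that every $y\in S(K)_p$ with $m_r(y)=1$ is in $UC(R)$.

Put $\Gamma'=\Gal(\Omega'/K)$, so that $\Gal(\Omega/K)=\Gamma'\times\Z_r^*$. Let $p^v$ be the $p$-part of $r-1$ and
$\mu_v=\GEN{\zeta_{p^v}}$. As $\Gamma'$-modules, $H^1(\Z_r^*,\mu)\cong\mu_v$ and $H^2(\Z_r^*,\mu)=0$. The Brauer--Witt
Theorem and the Hochschild--Serre sequence therefore give
$$y=y_0+\chi_r\cup x,\qquad y_0\in UC(R),\quad x\in H^1(\Gamma',\mu_v),$$
where $\chi_r$ is any character of $\Z_r^*$ onto $\Z/p^v\Z$. Choose a number field $E\subseteq\Omega'$ containing
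$K(\mu_v)$ such that $x$ comes from $\Gal(E/K)$, and let $T$ be the set of primes ramified in $E/\Q$. The field
$E(q^{1/p^v}:q\in T)$ is Galois over $\Q$ and unramified at $r$. By Chebotarev's Theorem, it has a prime over some
$s\notin T\cup\{r\}$ with the same Frobenius element as a given prime over $r$. We take as $\chi_r$ and $\chi_s$ the
$p^v$-th power residue characters defined by these two primes. Then $\chi_r(q)=\chi_s(q)$ for all $q\in T$.

We compare $\chi_r\cup x$ and $\chi_s\cup x$ locally. They agree over $T$, and both split outside $T\cup\{r,s\}$. Over
$r$, the class $\chi_r\cup x$ splits, $\chi_r$ is totally and tamely ramified, and $x$ is unramified. Hence $x$ is locally
trivial over $r$. Since $r$ and $s$ have the same decomposition group in $\Gal(E/K)$, it is also locally trivial over $s$.
Thus both classes split over $r$ and $s$, and $\chi_r\cup x=\chi_s\cup x\in UC(R)$.
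\end{proof}

\section{Examples}

\begin{example}\label{icosian} {\it $S(R)_2\not\subseteq UC(R)$.}

Let $K=\Q(\sqrt5)$ and $R=\OK$. Then $K^\pi=K$, so $UC(R)$ is trivial. However, the characters of degree $2$ of
${\rm SL}_2(5)$ are irreducible modulo every prime, and their algebra is ramified at the real places.
\end{example}

In the next two examples $p$, $r$, $k$ and $K$ are as in Theorem~\ref{counter}.

\begin{example}\label{trivial} {\it $UC(R)_p$ is trivial for $R=\OK[1/r]$.}

Here $K^\pi=\bigcup_iK(\zeta_{r^i})$ and $W(K^\pi)_p=\GEN{\zeta_p}$. So $UC(R)_p$ is generated by the cyclic algebra
$(E'/K,\zeta_p)$, where $E'/K$ is the largest $p$-subextension of $K(\zeta_r)/K$. This algebra splits away from $r$. If
$p^v$ is the $p$-part of $r-1$, then $[E':K]=p^{v-1}$ and $\zeta_p$ is a $p^{v-1}$-th power in $\Q_r$. Hence it also
splits at $r$.
\end{example}

\begin{example}\label{classes} {\it Classes in $S(K)$ ramified over a single prime.}

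Such classes are obtained by means of auxiliary primes, as in \cite{Jan}. Let $E$ be the compositum of $K$ and the subfield
of degree $p^2$ of $\Q(\zeta_r)$. Then $E/K$ has degree $p$, is totally ramified over $r$ and is unramified elsewhere. Let
$\xi$ be a nontrivial character of $\Gal(E/K)$. For a prime $q\equiv1\bmod p$ other than $r$, let $\chi_q$ be a character
of order $p$ of $\Gal(K(\zeta_q)/K)$. Identifying $\Z/p\Z$ with $\GEN{\zeta_p}$, the cup product $A_q=\xi\cup\chi_q$ is
the class of a cyclotomic algebra over an extension of $K$ unramified outside $rq$. Over $q$ and over $r$, one of the two
characters is ramified and the other one is not. Therefore
\begin{itemize}
\item $m_q(A_q)=p$ if and only if the primes of $K$ over $q$ are inert in $E$;
\item $m_r(A_q)=p$ if and only if $r$ is not a $p$-th power modulo $q$.
\end{itemize}

The field $\Q(\zeta_p,r^{1/p})$ is not abelian, so it is not contained in $E$. Hence there are infinitely many primes $s$
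which split completely in $E$ and modulo which $r$ is not a $p$-th power. For each of them $A_s$ has order $p$ and is
ramified only over $r$. By \cite{BS}, all these $A_s$ generate the same subgroup of $S(K)$. Let $A$ be a generator of it.

Now let $q\equiv1\bmod p$ be one of the infinitely many primes which are inert in $k$. Then the primes of $K$ over $q$ are
inert in $E$. Adding a multiple of $A$ to $A_q$, we obtain a class $B_q\in S(K)$ of order $p$ which is ramified exactly
over $q$.
\end{example}

\section{Semilinear actions}\label{SecSemi}

In this section we attach to a representation a cohomology class whose vanishing implies membership in $UC(R)$.

For $r\in\pi\setminus\{p\}$, let $J_r$ be the Sylow pro-$p$ subgroup of $\Z_r^*\cap\Gal(\Omega/K)$, which is finite. Let
$M$ be the fixed field of $J=\prod_rJ_r$, and set
$$\Gamma=\Gal(M/K),\qquad W=W(M),\qquad C=M^*/W.$$
The group $C$ is torsion-free. The field $M$ contains $\mu$. More generally, if $s$ is a prime and $\zeta_s\in M$, then
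$M$ contains all the roots of unity of $s$-power order. Since $M$ is totally imaginary and contains the cyclotomic
$\widehat\Z$-extension of $\Q$, we have $Br(M)=0$ \cite[II.3.3]{Ser}. Thus $Br(K)=H^2(\Gamma,M^*)$, and every character
with values in $M$ is afforded over $M$.

\begin{lemma}\label{criterion}
If $y\in Br(K)_p$ has trivial image in $H^2(\Gamma,C)$ then $y\in UC(R)$.
\end{lemma}

\begin{proof}
The class $y$ comes from $H^2(\Gamma,\mu)$. The group $\Gal(M/K^\pi)$ is a pro-$p'$ group if $p\notin\pi$. If $p\in\pi$,
it is the product of a pro-$p'$ group and a copy of $\Z_p$ which acts faithfully on $\mu$. In both cases
$H^i(\Gal(M/K^\pi),\mu)=0$ for $i>0$. Hence $H^2(\Gamma,\mu)$ is inflated from $H^2(\Gal(K^\pi/K),W(K^\pi)_p)$.
\end{proof}

Let $V\ne0$ be an $M$-space of finite dimension $n$. We write $\PGaL(V)$ for the group of $\Gamma$-semilinear bijections
of $V$ modulo scalars, that is, the group of $K$-algebra automorphisms of $\End_M(V)$. It is topologized as
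$\PGL_n(M)\rtimes\Gamma$, with the first factor discrete. An {\it action} of a profinite group $X$ on $V$ is a continuous
homomorphism $X\rightarrow\PGaL(V)$ such that the kernel $X_0$ of $X\rightarrow\Gamma$ is finite. The image of $X$ in
$\Gamma$ is denoted by $\Gamma_X$. Lifting the elements of $X$ to semilinear maps yields a class
$$\alpha_X(V)\in H^2(X,M^*),\qquad\text{with image}\qquad\delta_X(V)\in H^2(X,C).$$
The following properties are checked directly on factor sets.
\begin{enumerate}
\item[(F1)] $\alpha_X(V\otimes V')=\alpha_X(V)+\alpha_X(V')$, and $n\,\alpha_X(V)=0$.
\item[(F2)] $\alpha_X(V')=\alpha_X(V)$ for every $X$-stable subspace $V'\ne0$.
\item[(F3)] Suppose that $V=U_1\otimes\dots\otimes U_t$ and that $X$ permutes the subalgebras $\End(U_i)$ transitively.
If $X_1$ is the stabilizer of $\End(U_1)$, then $\alpha_X(V)$ is the corestriction of $\alpha_{X_1}(U_1)$.
\end{enumerate}

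We call a finite subgroup $P$ of $\PGL(V)$ {\it linear} if each of its elements has a representative of finite order,
or equivalently one with determinant in $W$. In that case, for a suitable $m$, the representatives $T$ with
$\det(T)^m=1$ form a finite group which maps onto $P$ and is stable under the normalizer of $P$ in $\PGaL(V)$.

\begin{lemma}\label{inflate}
Assume that the image of $X_0$ is linear. Then $\delta_X(V)$ is inflated from a unique class
$\varepsilon\in H^2(\Gamma_X,C)$. If $Y$ is a closed subgroup of $X$ such that $[\Gamma_X:\Gamma_Y]$ is prime to $p$ and
$\delta_Y(V)_p=0$, then $\delta_X(V)_p=0$.
\end{lemma}

\begin{proof}
As $X_0$ is finite and acts trivially on $C$, we have $H^1(X_0,C)=0$. So the sequence
$0\rightarrow H^2(\Gamma_X,C)\rightarrow H^2(X,C)\rightarrow H^2(X_0,C)$ is exact, and $\delta_X(V)$ vanishes on $X_0$ by
linearity. The same sequence for $Y$ shows that $\varepsilon_p$ vanishes on $\Gamma_Y$. Hence $\varepsilon_p=0$.
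\end{proof}

For each $r\in\pi\setminus\{p\}$ we fix a valuation of $\overline\Q$ lying over a prime of $R$ that divides $r$. A finite
subgroup of $\GL(V)$ is {\it good} if it is absolutely irreducible and remains so modulo each of these valuations. This
depends only on its image in $\PGL(V)$. Irreducibility modulo primes is used through the next two lemmas.

\begin{lemma}\label{clifford}
If $G\subseteq\GL(V)$ is good and $N$ is normal in $G$, then every irreducible constituent $\theta$ of the character of
$N$ has values in $M$.
\end{lemma}

\begin{proof}
Let $\tau\in J_r$. Let $\chi$ be the character of $G$, let $T$ be the stabilizer of $\theta$, and write
$\chi=\Ind_T^G\psi$ with $\psi$ over $\theta$. Since $\tau\chi=\chi$, we have $\tau\theta=\theta^g$ for some $g\in G$. Then
$g$ normalizes $T$, and $\tau\psi=\psi^g$ by the uniqueness of the Clifford correspondent. Now $\tau$ fixes the roots of
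unity of order prime to $r$, so $\psi$ and $\psi^g$ have the same reduction $\bar\psi$ modulo $r$. As
$\Ind_T^G\bar\psi$ is absolutely irreducible, so is $\bar\psi$, and Mackey's formula forces $g\in T$. Thus
$\tau\theta=\theta$.
\end{proof}

\begin{lemma}\label{over}
If $G\subseteq\GL(V)$ is good, then every finite subgroup $P$ of $\PGL(V)$ containing the image of $G$ is linear.
\end{lemma}

\begin{proof}
Let $T\in\GL(V)$ represent an element of $P$. Write $T=\lambda g$, with $\lambda\in\overline\Q$ and $g$ in the preimage of
$P$ in ${\rm SL}(V\otimes\overline\Q)$. Then $\GEN{G,g}$ is finite and some power of $\lambda$ is in $M$. Since $G$ spans
$\End(V)$, there is $h\in G$ with $\Tr(gh)\ne0$, and so $\lambda=\Tr(Th)/\Tr(gh)\in\Omega$. The map
$\tau\mapsto\tau(\lambda)/\lambda$ is a cocycle of the pro-$p$ group $J$ with values in $W(\Omega)$. After multiplying
$\lambda$ by a root of unity, and $g$ by its inverse, we may assume that it takes values in $\mu$.

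Fix $r\in\pi\setminus\{p\}$, with valuation $v$ and valuation ring $\mathcal O\subseteq\overline\Q$. Write matrices in a
basis of a $G$-stable lattice of $V$ over $\mathcal O\cap M$. By Burnside's Theorem and Nakayama's Lemma, $G$ spans
$M_n(\mathcal O)$. This is a maximal order, so it is also the span of $\GEN{G,g}$, and $g\in\GL_n(\mathcal O)$. Hence
$v(\lambda)$ is the least valuation of an entry of $T$, and $\lambda/c$ is a unit of $\mathcal O$ for some $c\in M^*$. If
$\tau\in J_r$, then $\tau$ fixes $c$ and acts trivially on the residue field. So $\tau(\lambda)/\lambda$ is an element of
$\mu$ congruent to $1$, and it is $1$ because $r\ne p$. Therefore $\lambda\in M$, and $g\in\GL(V)$ is a representative of
finite order.
\end{proof}

\section{Quasi-simple groups}\label{SecQS}

In this section $p\ge5$ and $N\subseteq\GL(V)$ is an absolutely irreducible finite quasi-simple group with character
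$\theta$. Its normalizer in $\PGaL(V)$ is
$$X=\{(a,\gamma)\in\Aut(N)\times\Gamma:\theta\circ a=\gamma\theta\},$$
where $(a,\gamma)$ acts on $\End(V)$ by $\sum c_gg\mapsto\sum\gamma(c_g)a(g)$. {\it We assume that $X_0$ is linear}, and
write $\alpha$ and $\delta$ for $\alpha_X(V)$ and $\delta_X(V)$. We are going to prove the following.

\begin{proposition}\label{QS}
$\delta_p=0$.
\end{proposition}

We need three criteria. The first one is an equivariant form of the Benard--Schacher Theorem.

\begin{lemma}\label{galois}
Suppose that $\sigma\theta=\theta\circ a$ for some $a\in\Aut(N)$ and some $\sigma\in\Gal(\Omega/\Q)$ with
$\sigma(\zeta_p)\ne\zeta_p$. Then $\delta_p=0$.
\end{lemma}

\begin{proof}
Let $X'$, $\alpha'$ and $\delta'$ be defined with $\Omega$ in place of $M$, which is the case $\pi=\emptyset$. We first
show that $\delta'_p=0$. Boltje's canonical induction formula \cite{Bol} expresses $\theta$ as
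$\sum c_{H,\lambda}\Ind_H^N\lambda$. The sum runs over the $N$-classes of pairs formed by a subgroup $H$ and a linear
character $\lambda$ of $H$. The integers $c_{H,\lambda}$ depend on $\theta$ equivariantly under automorphisms and Galois
conjugation. So a Sylow pro-$p$ subgroup $Y$ of $X'$ permutes the terms of
$$1=\sum c_{H,\lambda}\GEN{\theta|_H,\lambda}$$
without changing their values. Hence it fixes the class of a pair with $\GEN{\theta|_H,\lambda}$ prime to $p$. The
stabilizer of this pair in $\Inn(N)Y$ has the same image as $Y$ in $\Gal(\Omega/K)$, and it preserves the
$\lambda$-eigenspace of $H$. By (F1), (F2) and Lemma~\ref{inflate}, $\delta'_p=0$.

Thus $\alpha'_p$ comes from $H^2(X',\mu)$. Since $\Gal(\Omega/\Q)$ is abelian, $\sigma$ acts on all our cohomology groups
through the coefficients. If it acts on $\mu$ as $j\in\Z_p^*$, then $\sigma\alpha'_p=j\alpha'_p$. The inflation
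$H^2(X,M^*)\rightarrow H^2(X',\Omega^*)$ is injective by Hilbert's Theorem 90, so $\sigma\alpha_p=j\alpha_p$. Therefore
$\sigma\varepsilon_p=j\varepsilon_p$, with $\varepsilon$ as in Lemma~\ref{inflate}.

On the other hand, $\sum c_gg\mapsto\sum\sigma(c_g)a(g)$ is a ring automorphism of $\End(V)$. It normalizes $X$, and it
induces $\sigma$ on $M$ and the identity on $\Gamma_X$. By transport of structure, $\sigma\varepsilon=\varepsilon$. As
$j\not\equiv1\bmod p$, we conclude that $\varepsilon_p=0$.
\end{proof}

\begin{lemma}\label{index}
Suppose that the Schur index of $\theta$ over $\Q$ is prime to $p$, and that either $|\Out(N)|$ or $[\Q(\theta):\Q]$ is
prime to $p$. Then $\delta_p=0$.
\end{lemma}

\begin{proof}
On $Y=1\times\Gal(M/K(\theta))$, the class $\alpha$ is, up to sign, the Brauer class of $\theta$ over $K(\theta)$. The
group $\Gamma_X/\Gamma_Y$ is a section of $\Out(N)$ and embeds in $\Gal(K(\theta)/K)$. So Lemma~\ref{inflate} applies.
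\end{proof}

For the third criterion, assume that $N$ is a quotient of a quasi-simple group $\bG^F$. Here $\bG$ is simple and simply
connected, in characteristic $\ell\ne p$, and not of type $A$, and $F$ is a Steinberg endomorphism. We regard $\theta$ as
a character of $\bG^F$. Let $F_\ell$ be the standard Frobenius map over $\F_\ell$, which commutes with $F$. The groups of
diagonal and of graph automorphisms have order at most $4$ and $6$ respectively. Consequently every $p$-element of
$\Aut(N)$ is induced by an inner automorphism of $\bG^F$ composed with a power of $F_\ell$ \cite[\S2.5]{GLS}. Let $p^e$ be
the $p$-part of $\ell-1$, and let $\omega\in\Z_\ell^*$ have order $p^e$.

\begin{lemma}\label{torus}
Let $u\in\bG^F$ be unipotent, and let $B$ be a $p$-group of automorphisms of $\bG^F$ fixing $u$. Then $B$ fixes elements
$u',t\in\bG^F$ such that $u'$ is $\bG^F$-conjugate to $u$, $t^{p^e}=1$ and $tu't\inv=(u')^\omega$.
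\end{lemma}

\begin{proof}
If $e=0$ or $u=1$, take $t=1$. Otherwise $\ell\ge11$, so $\ell$ is a good prime for $\bG$ and $F$ is a Frobenius map. We
use the Dynkin--Kostant theory in good characteristic (see \cite[2.1.1]{Kaw}, \cite{LS} and \cite[\S4.2]{BDT}). Let
$\lambda$ be a Dynkin cocharacter of $u$, and let $U_i$ be the product of the root subgroups of $\lambda$-weight at least
$i$. Then $u\in U_2$, the $U_1$-class of $u$ is $uU_3$, and $C_{U_1}(u)$ is connected. Moreover $u$ determines $\lambda$
up to conjugation by $U_1$.

Choose $c\in\F_\ell^*$ of order $p^e$ with $c^2\equiv\omega\bmod\ell$. By the uniqueness of $\lambda$, and because
$c^\ell=c$, both $F$ and $B$ stabilize the groups $U_i$ and the coset $\lambda(c)U_1$. By Lang's Theorem,
$(\lambda(c)U_1)^F$ is a coset of the $\ell$-group $U_1^F$. By Sylow's Theorem, its $p$-elements form a single
$U_1^F$-class. Their number is a power of $\ell$, so $B$ fixes one of them, say $t$.

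We have $t^{p^e}=1$ and $tvt\inv\equiv v^\omega\bmod U_3$ for $v\in U_2$. So $v\mapsto(tvt\inv)^{1/\omega}$ is a
permutation of $(uU_3)^F$, of order dividing $p^e$, which commutes with $B$. The cardinality of this set is a power of
$\ell$, hence there is a common fixed point $u'$. It is conjugate to $u$ under $U_1^F$, by Lang's Theorem.
\end{proof}

We call a class function $\Psi$ on $\bG^F$ a {\it test function} if it vanishes outside the unipotent elements, it is
$F_\ell$-invariant, and its scalar product with every irreducible character is an algebraic integer.

\begin{lemma}\label{unip}
If $\GEN{\theta,\Psi}$ is an integer prime to $p$ for some test function $\Psi$, then $\delta_p=0$.
\end{lemma}

\begin{proof}
Let $Y$ be a Sylow pro-$p$ subgroup of $X$, and let $\mathfrak p$ be a maximal ideal over $p$ of the ring of all algebraic
integers. Summing over the unipotent classes of $\bG^F$, we have
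\begin{equation}\label{sum}
\GEN{\theta,\Psi}=\sum_u\theta(u)\,\overline{\Psi(u)}/|C_{\bG^F}(u)|.
\end{equation}
Restricting $\Psi$ to $\GEN u\times P$, with $P$ a Sylow $p$-subgroup of $C_{\bG^F}(u)$, one sees that $\Psi(u)/|P|$ is an
algebraic integer. So $\overline{\Psi(u)}/|C_{\bG^F}(u)|$ is $\mathfrak p$-integral. By Lemma~\ref{torus}, $u$ is conjugate
to $u^\omega$. Hence $\theta(u)$ is fixed by the pro-$p$ group $\Gamma_Y$, and $\theta(a(u))=\theta(u)$ for
$(a,\gamma)\in Y$. Thus $Y$ permutes the terms of \eqref{sum} without changing their values, and it fixes the class of some
$u$ with $\theta(u)\notin\mathfrak p$.

Let $Y'$ be a Sylow pro-$p$ subgroup of the stabilizer of $u$ in $\Inn(N)Y$. Then $\Gamma_{Y'}=\Gamma_Y$, so it is enough
to prove that $\alpha_{Y'}(V)_p=0$. By Lemma~\ref{torus}, we may assume that $Y'$ centralizes a group $H=\GEN{u,t}$ with
$t^{p^e}=1$ and $tut\inv=u^\omega$. We have
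$$\theta(u)=\dim V^{\GEN u}+\sum_\eta\GEN{\theta|_H,\eta}\,\eta(u),$$
where $\eta$ runs over the irreducible characters of $H$ which are nontrivial on $\GEN u$. If $\dim V^{\GEN u}$ is prime to
$p$, we finish by (F1) and (F2).

Otherwise $\GEN{\theta|_H,\eta}$ is prime to $p$ for some such $\eta$. Since $\GEN t$ acts freely on the nontrivial
characters of $\GEN u$, the character $\eta$ is induced from one of them, say $\lambda$. Let $E$ be the fixed field of
$\omega$ in $\Q(\lambda)$. Then $\eta$ is afforded by the $E$-space $\Q(\lambda)$, on which $u$ acts as $\lambda(u)$ and
$t$ as the Galois automorphism $\omega$. As $[E:\Q]$ is prime to $p$, the field $E$ is contained in $M$ and is fixed by
$\Gamma_{Y'}$. So $Y'$ acts on $\Hom_{H}(M\otimes_E\Q(\lambda),V)$ with the same factor set as on $V$. This space has
dimension prime to $p$, and (F1) applies.
\end{proof}

\medskip {\sc Proof of Proposition~\ref{QS}.}
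We go through the classification of finite simple groups.

{\it Step 1. Alternating and sporadic groups, and exceptional covers.} If $N$ is an alternating group or a double cover of
one, then $[\Q(\theta):\Q]\le2$, and Lemma~\ref{galois} applies with $a=1$. If $N/Z(N)$ is sporadic, then
$|\Out(N)|\le2$ and the Schur index of $\theta$ is prime to $p$ \cite{Fei}. So Lemma~\ref{index} applies.

Suppose that $N/Z(N)$ is the Tits group or one of the finitely many groups with an exceptional Schur multiplier
\cite[\S6.1]{GLS}. Then $\Out(N)$ is a $\{2,3\}$-group and the Sylow $p$-subgroups of $N$ are elementary abelian
\cite{Atlas}. The latter property implies that all the Schur indices of $N$ are prime to $p$ \cite[Theorem~10.9]{Isa}, and
again Lemma~\ref{index} applies.

From now on $N$ is a quotient of a quasi-simple group $\bG^F$, with $\bG$ simple and simply connected in characteristic
$\ell$.

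{\it Step 2. Suzuki and Ree groups.} Here $\ell\le3$, and the order $h$ of the Weyl group is prime to $p$. For a maximal
torus $\mathbf T_w$ of type $w$, the sum $\Psi_w=\sum_\lambda R_{\mathbf T_w}^\bG(\lambda)$ over all the linear characters
of $\mathbf T_w^F$ is a test function. The degree polynomial of $\theta$ is
$$h\inv\sum_w\pm\GEN{\theta,\Psi_w}P_w(x),$$
for certain $P_w\in\Z[\sqrt\ell][x]$ \cite[\S2.3]{GM2}. By the Jordan decomposition of characters, its leading
coefficient is that of a unipotent character of a centralizer in the dual group. This is a unit of $\Z[1/6,\sqrt\ell]$
\cite[Chapter~13]{Car}. Hence some $\GEN{\theta,\Psi_w}$ is prime to $p$, and Lemma~\ref{unip} applies.

In the remaining steps $F$ is a Frobenius map over $\F_q$. Let $\bG\subseteq\widetilde\bG$ be a regular embedding and
$\tilde\theta$ an irreducible character of $\widetilde\bG^F$ over $\theta$. Let $(s,\nu)$ be its Jordan parameter, so that
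$s$ is a semisimple element of the dual group and $\nu$ is a unipotent character of $C(s)^F$. If a Galois conjugate of
$\tilde\theta$ equals its image under an automorphism stabilizing $\bG^F$, then the same is true of $\theta$, by Clifford's
Theorem.

{\it Step 3. Type $A$.} We take $\widetilde\bG^F=\GL_n(q)$ or ${\rm GU}_n(q)$. In these groups every element is conjugate
to its transpose. So the inverse transpose automorphism takes $\tilde\theta$ to its complex conjugate, and
Lemma~\ref{galois} applies.

{\it Step 4. The order of $s$ is prime to $p$.} This includes the case $\ell=p$. Let $\sigma$ fix the roots of unity of
order prime to $p$ and act on $\mu$ as an element of order $(p-1)/2$. Then $\sigma$ moves $\zeta_p$ and fixes every
quadratic field. By \cite{SV}, $\sigma\tilde\theta$ has Jordan parameter $(s,\sigma\nu)$. The field $\Q(\nu)$ is a
compositum of quadratic fields, unless $\bG=E_8$, $s=1$ and $\nu$ is one of the four cuspidal characters $E_8[\zeta^i]$
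with field $\Q(\zeta_5)$ \cite{Ge1}. Outside this case $\sigma\tilde\theta=\tilde\theta$, and Lemma~\ref{galois} applies.
The characters $E_8[\zeta^i]$ have Schur index $1$ (see \cite{Ge1} or \cite[Table~1]{Ge2}), so they are covered by
Lemma~\ref{index}.

{\it Step 5. The order of $s$ is divisible by $p$, and $\bG$ is not of type $A$.} Then $\ell\ne p$. Write $A(u)$ for the
component group of $C_{\widetilde\bG}(u)$. Let $a(\tilde\theta)$ be the order at $0$ of the degree polynomial of
$\tilde\theta$. Let $u_1,\dots,u_m$ represent the $\widetilde\bG^F$-classes in the unipotent support of $\tilde\theta$. By
\cite[Theorem~3.7]{GM1}, which holds in every characteristic, $a(\tilde\theta)$ is the dimension of the variety of Borel
subgroups containing $u_1$, and
\begin{equation}\label{AV}
\sum_{i=1}^m[A(u_i):A(u_i)^F]\,\tilde\theta(u_i)=\pm\frac{q^{a(\tilde\theta)}|A(u_1)|}{n_{\tilde\theta}}
\end{equation}
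for a positive integer $n_{\tilde\theta}$. Both sides are then integers, and they are prime to $p$ if $|A(u_1)|$ is.

Let $g$ run over representatives of $\widetilde\bG^F/Z(\widetilde\bG)^F\bG^F$, a group of order at most $4$. Define $\Psi$
by requiring that
$$\GEN{\chi,\Psi}=\sum_{i,g}[A(u_i):A(u_i)^F]\,\chi(gu_ig\inv)$$
for every irreducible character $\chi$ of $\bG^F$. It depends only on the $\bG$-class of $u_1$, which is $F_\ell$-stable,
so it is a test function. The restriction of $\tilde\theta$ to $\bG^F$ is multiplicity-free, and hence $\GEN{\theta,\Psi}$
is \eqref{AV} multiplied by a positive integer not exceeding $4$. So Lemma~\ref{unip} applies whenever
$p\nmid|A(u_1)|$. By the known structure of the component groups \cite{LS}, this fails only if $p=5$, $\bG=E_8$ and
$A(u_1)\cong S_5$. In that case $a(\theta)=16$.

{\it Step 6. The case $p=5$, $\bG=E_8$, $a(\theta)=16$, and $5$ divides the order of $s$.} If $\theta$ is real, we use
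Lemma~\ref{galois}. Suppose that it is not. Since $-1$ belongs to the Weyl group, all the Deligne--Lusztig characters are
real, so $\theta$ and $\bar\theta$ have the same multiplicities in them. The unipotent characters of a group with no
component of exceptional type are determined by these multiplicities \cite[\S4.5]{GM2}. Hence $C(s)$ has a component of
type $E$. As its centre contains an element of order $5$, its root system is $E_6$, $E_6A_1$ or $E_7$. The number $n_s$ of
positive roots is $36$, $37$ or $63$ respectively.

Let $D$ be the Alvis--Curtis duality and $\theta^*=\pm D\theta$, an irreducible character. We have $a(\theta)=a(\nu)$ and
$a(\theta^*)=n_s-b(\nu)$, where $b(\nu)$ is the degree of the degree polynomial of $\nu$. By the tables in
\cite[\S13.9]{Car}, the value $a(\nu)=16$ does not occur for $E_6$, it implies $b(\nu)=34$ for $E_6A_1$, and it implies
$b(\nu)=56$ for $E_7$. Thus $a(\theta^*)\ne16$, and Step 5 provides a test function $\Psi$ with $\GEN{\theta^*,\Psi}$ prime
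to $5$. Now $D$ is self-adjoint, commutes with $F_\ell$, permutes the irreducible characters up to sign, and preserves the
class functions supported on unipotent elements. So $D\Psi$ is a test function with
$\GEN{\theta,D\Psi}=\pm\GEN{\theta^*,\Psi}$, and Lemma~\ref{unip} applies. \hfill$\square$

\section{The gap between $S(R)$ and $S(K)\cap Br(R)$}

In this section we prove Theorems~\ref{main} and \ref{counter}, keeping the notation of Section~\ref{SecSemi}. The first
one will follow from a statement which is better suited to induction.

\begin{theorem}\label{vanish}
Let $p\ge5$, and let $X$ act on $V$ so that $X_0$ has the same image in $\PGL(V)$ as some good finite subgroup of
$\GL(V)$. Then $\delta_X(V)_p=0$.
\end{theorem}

\begin{proof}
We argue by induction on $\dim V$. The case $\dim V=1$ follows from (F1). We may assume that $X\subseteq\PGaL(V)$. Choose a
finite $X$-stable group $G\subseteq\GL(V)$ which maps onto $X_0$; it is good. Put $Z=G\cap W$, and let $N/Z$ be a minimal
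nontrivial $X$-stable subgroup of $G/Z$. It is normal, because $X\supseteq X_0$. By Lemma~\ref{clifford}, the irreducible
constituents of $V$ as an $N$-module are absolutely irreducible.

Suppose first that $V$ is not homogeneous for $N$. Let $V'$ be a homogeneous component and $X'$ its stabilizer in $X$. As
$G$ permutes the components transitively, $\Gamma_{X'}=\Gamma_X$. The stabilizer of $V'$ in $G$ is good on $V'$, since $V$
is induced from $V'$. By induction and (F2), $\delta_{X'}(V)_p=\delta_{X'}(V')_p=0$, and we finish by Lemma~\ref{inflate}.

So we may assume that $V=V_1\otimes V_2$, where $N$ is absolutely irreducible on $V_1$ and trivial on $V_2$. Then
$\dim V_1>1$. The group $X$ acts on both factors, because $N$ spans $\End(V_1)$. Let $\widehat X$ be the normalizer of
$NW$ in $\PGaL(V_1)$. It is a compact group containing the image of $X$, and $\widehat X_0$ is finite. Let $P$ be the image
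of $G$ in $\PGL(V_2)$. Then $\widehat X_0\times P$ is a finite subgroup of $\PGL(V)$ containing $X_0$, and it is linear by
Lemma~\ref{over}. Taking determinants, we see that both $\widehat X_0$ and $P$ are linear. A finite lift of $P$ is good,
since a tensor product with a reducible factor is reducible. By induction, $\delta_X(V_2)_p=0$. In view of (F1), it remains
to show that $\delta_{\widehat X}(V_1)_p=0$.

Assume that $N/Z$ is an elementary abelian $s$-group. Since $Z(N)=Z$, commutators define a nondegenerate alternating form
on $N/Z$. In particular $\zeta_s\in M$, and so $W$ is $s$-divisible. Hence a symplectic basis of $N/Z$ lifts to elements
$x_i,y_i$ of order $s$ in $NW$. In a suitable basis of $V_1$, the $x_i$ are diagonal and the $y_i$ are permutation
matrices. The coordinatewise action of $\Gamma$ takes each $x_i$ to a power of itself and fixes each $y_i$. This gives a
subgroup of $\widehat X$ which maps onto $\Gamma$ and has trivial factor set. So Lemma~\ref{inflate} applies.

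Otherwise, the derived group of $NW$ is a central product of quasi-simple groups $N_1,\dots,N_t$, which $\widehat X$
permutes transitively. Accordingly $V_1=U_1\otimes\dots\otimes U_t$, with $N_i$ absolutely irreducible on $U_i$. The
normalizer of $N_1$ in $\PGL(U_1)$ embeds in $\widehat X_0$ by $T\mapsto T\otimes1\otimes\dots\otimes1$, so it is linear.
If $X_1$ is the stabilizer of $N_1$ in $\widehat X$, then $\delta_{X_1}(U_1)_p=0$ by Proposition~\ref{QS}. Now (F3)
completes the proof.
\end{proof}

\medskip {\sc Proof of Theorem~\ref{main}.}
Let $A$ be a central simple $K$-algebra with an Azumaya $R$-order spanned by a finite group $G$. Write
$M\otimes_KA=\End_M(V)$. Then $G$ is a good subgroup of $\GL(V)$. The group $X=G\times\Gamma$ acts on $V$, with $G$ acting
on $M\otimes_KA$ by conjugation and $\Gamma$ through the first factor. The restriction of $\alpha_X(V)$ to $\Gamma$ is, up
to sign, the class of $A$ in $H^2(\Gamma,M^*)=Br(K)$. By Theorem~\ref{vanish}, its $p$-part vanishes in $H^2(\Gamma,C)$.
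So $[A]_p\in UC(R)$ by Lemma~\ref{criterion}. The equality under (a) or (b) follows from Proposition~\ref{realize}.
\hfill$\square$

\medskip
For local rings the answer can be stated without reference to $UC(R)$.

\begin{corollary}\label{DVR}
Let $R$ be a discrete valuation ring of $K$ with residue characteristic $r$, let $K_0$ be the largest subfield of $K$ in
which $r$ is unramified, and let $p\ge5$. If $p=r$ then $S(R)_p=S(K)_p$. Otherwise
$$S(R)_p=\{K\otimes_{K_0}y:y\in S(K_0)_p,\ m_r(y)=1\}.$$
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $S(R)_p=UC(R)_p$. If $p\ne r$, apply Proposition~\ref{oneprime}. If $p=r$ then $M=\Omega$, and
$UC(R)_p=S(K)_p$ by Lemma~\ref{criterion} and the Brauer--Witt Theorem.
\end{proof}

It is classical that a character which is irreducible modulo a prime $\mathfrak r$ has local Schur index $1$ at
$\mathfrak r$. The following consequence of Corollary~\ref{DVR} also restricts its local indices at the other primes.

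\begin{corollary}
Let $\chi$ be a character of a finite group which is irreducible modulo some prime over $r$. For every prime $p\ge5$ other
than $r$, the $p$-part of the Brauer class of $\chi$ is extended from the Schur group of the largest subfield of
$\Q(\chi)$ in which $r$ is unramified.
\end{corollary}

\medskip {\sc Proof of Theorem~\ref{counter}.}
(1) By Theorem~\ref{main} and Example~\ref{trivial}, $S(R)_p$ is trivial. The class $A$ of Example~\ref{classes} has order
$p$ and belongs to $S(K)\cap Br(R)$. Given a maximal ideal $\mathfrak s$ of $R$, choose the auxiliary prime $s$ of that
example outside $\mathfrak s$. Then $A\in\GEN{A_s}\subseteq UC(R_{\mathfrak s})_p\subseteq S(R_{\mathfrak s})$, by
Proposition~\ref{realize}.

(2) Here $K_0=\Q(\zeta_p)$, and $S(K_0)_p=CC(K_0)_p$ by \cite[Theorem~3]{BS} (see \cite[Example~3.3]{HOR}). So
Corollary~\ref{DVR} gives $S(R)_p\subseteq K\otimes_{K_0}CC(K_0)_p\subseteq CC(K)_p$. Conversely, $CC(K)_p$ is generated by
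the classes of the algebras $(K(\zeta_q)/K,\zeta_p)$, with $q$ an odd prime \cite[Theorem~2.1]{HOR}. For $q\ne r$ they
belong to $UC(R)_p=S(R)_p$, and for $q=r$ the algebra splits by Example~\ref{trivial}. Thus $S(R)_p=CC(K)_p$.

Finally, $S(K_0)_p$ has exponent $p$. Hence every element of $S(R)_p$ splits over the primes $q$ which are inert in $k$.
It follows that the infinitely many classes $B_q$ of Example~\ref{classes}, which lie in $S(K)_p\cap Br(R)$, are
independent modulo $S(R)_p$. \hfill$\square$

\begin{remark}
The hypothesis $p\ge5$ enters only through Proposition~\ref{QS}, which is not needed when $X_0$ is solvable. So if an
Azumaya $R$-algebra is spanned by a finite solvable group, then the $p$-part of its class belongs to $UC(R)$ for $p=3$ as
well. We have not determined $S(R)_2$ or $S(R)_3$ in general. Nor do we know whether the inclusion in Theorem~\ref{main}
can be strict when both (a) and (b) fail.
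\end{remark}

\end{document}
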